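\documentclass[english,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{def*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Highly connected complexes of homomorphisms]
{Highly connected complexes of homomorphisms from stable Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

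\begin{abstract}
Let $SG_{n,k}$ be the stable Kneser graph of chromatic number $k+2$.
For odd~$k$ and large~$n$ we show that there is a graph $G$ with
$\chi(G)=k+2$ and $(r-1)$-connected $\Hom(SG_{n,k},G)$ if and only if
the sphere $\Sp^{(k-1)/2}$ carries $r$ linearly independent vector
fields. For even~$k$ and $r\ge1$ there is no such graph. More
generally, for every~$r$ and large~$n$ we express the least chromatic
number of a graph~$G$ with $(r-1)$-connected $\Hom(SG_{n,k},G)$ by the
level of a sphere bundle, and for odd~$k$ by the least dimension of a
nonsingular biskew map. We also show that these results do not extend
to all $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}
The connectivity of the complex $\Hom(T,G)$ of graph homomorphisms can
force $G$ to have a large chromatic number. The best bound of this kind
which a given graph~$T$ provides is recorded by the following numbers.
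\begin{def*}
For a graph $T$ and $r\ge0$ let $\chi_r(T)$ be the infimum of $\chi(G)$
over all loopless graphs~$G$ for which $\Hom(T,G)$ is $(r-1)$-connected.
\end{def*}
Here $(-1)$-connected means non-empty, and $0$-connected means non-empty
and path-connected. Thus $\chi_0(T)=\chi(T)$, and $T$ is a \emph{test
graph} in the sense of Babson and Kozlov if $\chi_r(T)\ge\chi(T)+r$ for
all~$r$. Complete graphs \cite{lovasz,bk1} and odd cycles \cite{bk2} are
test graphs. The first graph which is not was found by Hoory and
Linial~\cite{hl}.

We study these numbers for the stable Kneser graphs $SG_{n,k}$ of
Definition~\ref{def:sg}, always assuming $n\ge2$ and $k\ge1$. The
following is known.
\begin{itemize}
\item The graph $SG_{n,k}$ is vertex critical with chromatic number
$k+2$ (Schrijver~\cite{schrijver}), and its automorphism group is
dihedral of order $2(2n+k)$ (Braun~\cite{braun}).
\item It is a test graph if $k\le2$, or if $k=4$ and $n$ is even. If
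$k\notin\{1,2,4,8\}$ and $n$ is large, then $\chi_r(SG_{n,k})<k+2+r$
for some~$r$ (Schultz~\cite{sg}).
\end{itemize}
Our starting point is a further result of Schultz.
\begin{thm*}[\cite{paths}]
If $k\equiv3\pmod4$, then $\chi_1(SG_{n,k})=k+2$.
\end{thm*}
It leaves open how highly connected $\Hom(SG_{n,k},G)$ can be when $G$
needs no more colours than $SG_{n,k}$ itself. We show that the
congruence $k\equiv3\pmod4$ is the first of the Hurwitz--Radon
conditions. Let $\phi(r)$ be the number of integers $i$ with $0<i\le r$
and $i\equiv0,1,2,4\pmod 8$. Throughout, $C_r$ denotes a constant which
depends only on~$r$.

\begin{thmA}
Let $r\ge1$ and $n\ge C_r(k+1)^{5/2}$. There is a graph $G$ with
$\chi(G)=k+2$ and $(r-1)$-connected $\Hom(SG_{n,k},G)$ if and only if
\[k\equiv-1\pmod{2^{\phi(r)+1}}.\]
The congruence is necessary for every $n\ge2$.
\end{thmA}
By Adams' theorem \cite{adams-vf}, the congruence says that $k$ is odd
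and that $\Sp^{(k-1)/2}$ has $r$ linearly independent vector fields. For
$k\equiv3\pmod8$ the complex is therefore never simply connected, and
Schultz's theorem is optimal. For large $n$ it can be made $2$-connected
if $k\equiv7\pmod8$, $6$-connected if $k\equiv15\pmod{16}$, and so on
without bound.

For odd~$k$ we obtain all of the numbers $\chi_r$. Let $\nu(a,b)$ be the
least~$d$ for which there is a \emph{nonsingular biskew map}, that is, a
continuous map $\Sp^{a-1}\times\Sp^{b-1}\to\Sp^{d-1}$ which is odd in
each variable. We will use the condition
\begin{equation}\label{eq:large}\tag{$*$}
n\ge C_r(k+1)^{5/2},\qquad\text{or}\qquad
r>2k\ \text{ and }\ n\ge(k+1)^{5/2}.
\end{equation}
For fixed $k$, all sufficiently large $n$ satisfy it for every $r$ at
once.

\begin{thmB}
Let $k=2h-1$ and $r\ge0$. Then
\[\chi_r(SG_{n,k})\ge h+1+\nu(h,r+1),\]
with equality if \eqref{eq:large} holds.
\end{thmB}
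For $h=1$ the inequality is the bound of Babson and Kozlov for odd
cycles. In general $\nu(h,r+1)\ge r+1$, with equality if $r+1$ is a
large power of two. Hence for odd~$k$ the $(r-1)$-connectivity of
$\Hom(SG_{n,k},G)$ implies $\chi(G)\ge r+(k+5)/2$, and for every
$n\ge(k+1)^{5/2}$ this constant is best possible. These graphs thus miss
the test graph inequality by exactly $(k-1)/2$. Also, by \cite{agj}, for
$r\notin\{0,1,3,7\}$ the least dimension of a Euclidean space in which
$\RP^r$ immerses is $\nu(r+1,r+1)-1$. For large~$n$ it therefore equals
$\chi_r(SG_{n,2r+1})-r-3$, so that an explicit evaluation of all these
numbers would solve the immersion problem for projective spaces.

Since Schultz's theorem holds for all $n\ge2$, one would hope the same
of Theorems A and~B. This is false.
\begin{thmC}
For all $n\ge2$, $k\ge1$ and $r\ge0$ we have
$\chi_r(SG_{n,k})\ge r+k+3-2n$. In particular, $\chi_r(SG_{n,k})=k+2$
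implies $r\le2n-1$.
\end{thmC}
So the bound on $n$ in Theorem~A has to grow with~$r$. We do not know
whether it can be chosen independently of~$k$, as it can for $r=1$
by~\cite{paths}, and our proof gives no explicit value of~$C_r$.

We build on the approach of \cite{sg}, where $SG_{n,k}$ is compared with
a sphere on which the dihedral group acts orthogonally, and the
Stiefel--Whitney classes of the resulting vector bundle are studied.
Exact values require non-linear maps on this bundle
(Remark~\ref{rem:nonlinear}). The difficulty is that the group grows
with~$n$, and the evident maps oscillate too fast to yield colourings.
After preparations in Section~\ref{sec:odd}, we overcome this in
Section~\ref{sec:crit} by a Lipschitz bound which depends only on the
dimension of the base. The three theorems are proved in
Section~\ref{sec:sg}.

\section{Constructions with odd maps}\label{sec:odd}
All vector bundles are real, carry a Euclidean metric, and have a finite
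connected CW complex as base. We write $\Sp(\xi)$ for the sphere bundle
of~$\xi$ and $\R^i$ for a trivial bundle. A continuous map $f$ on
$\Sp(\xi)$ is \emph{odd} if $f(-x)=-f(x)$.
\begin{defn}[cf.\ \cite{dailam}]
The \emph{level} $\ell(\xi)$ is the least $d$ for which there is an odd
map $\Sp(\xi)\to\Sp^{d-1}$.
\end{defn}
If $\xi$ has rank $a$ and its base has dimension at most $r$, then
$a\le\ell(\xi)\le a+r$, by the Borsuk--Ulam theorem and because $\xi$
embeds in~$\R^{a+r}$.

An odd map $f\colon\Sp(\xi)\to\Sp^{d-1}$ has the odd \emph{suspension}
\[\Sp(\xi\oplus\R^i)\to\Sp^{d+i-1},\qquad(tu,y)\mapsto(tf(u),y),\]
where $u\in\Sp(\xi)$ and $t\ge0$. Hence
$\ell(\xi\oplus\R^i)\le\ell(\xi)+i$. For unit vectors $u,u'$ we have
\begin{equation}\label{eq:polar}
\|tu-t'u'\|^2=(t-t')^2+tt'\|u-u'\|^2.
\end{equation}
So if $f$ is $L$-Lipschitz on each fibre, with $L\ge1$, then so is its
suspension. In a range of dimensions we can also desuspend. The proof
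uses the involution on a path space studied by Conner and
Floyd~\cite{cf}.

\begin{lem}\label{lem:desusp}
Let $\eta$ be a bundle of rank $a\ge1$ over a complex $K$ of dimension
at most~$r$. Assume that $b\ge r+1$ and $2b\ge a+r+2$. If
$\ell(\eta\oplus\R^i)\le b+i$ for some $i\ge0$, then $\ell(\eta)\le b$.
\end{lem}
\begin{proof}
The two assumptions persist when $a$ and $b$ are both increased by one,
so it suffices to treat $i=1$. Let
$f\colon\Sp(\eta\oplus\R)\to\Sp^b$ be odd. Its restriction to the
section $(0,1)$ is null-homotopic, since $r<b$. By equivariant homotopy
extension we may assume that $f$ sends the sections $(0,\pm1)$ to the
poles $\pm N$ of~$\Sp^b$.

Let $\Omega$ be the space of paths $\omega\colon[-1,1]\to\Sp^b$ from
$-N$ to $N$, with the involution $\bar\omega(t)=-\omega(-t)$. Sending
$x$ to the path $t\mapsto f(\sqrt{1-t^2}\,x,t)$ defines an equivariant
map $\Sp(\eta)\to\Omega$. The inclusion of the meridians
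$\Sp^{b-1}\to\Omega$ is equivariant, and it is $(2b-3)$-connected by
Freudenthal's theorem. Since $\Sp(\eta)$ is a free $\Z_2$-complex of
dimension at most $a+r-1\le2b-3$, our map can be deformed equivariantly
into~$\Sp^{b-1}$.
\end{proof}

\section{A criterion for a uniform Lipschitz bound}\label{sec:crit}
An odd map on a single bundle can always be made Lipschitz. We need a
constant which works for infinitely many bundles over different bases.

\begin{thm}\label{thm:lip}
For every $r\ge0$ there is an $L_r\ge1$ with the following property.
Let $\xi$ be a bundle of rank $a\ge2$ and level $d$ over a complex $K$
of dimension at most~$r$. If $d>a$ or $a\ge2r+2$, then there is an odd
map $\Sp(\xi)\to\Sp^{d-1}$ which is $L_r$-Lipschitz on each fibre.
\end{thm}

\begin{rem}
Some restriction is needed when $d=a$. A complex line bundle whose Euler
class has odd order $q$ has level~$2$, but the fibre degree of any map
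from its circle bundle to $\Sp^1$ is divisible by~$q$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
If $a>2r+2$, then $\xi\cong\eta\oplus\R^i$ with $\eta$ of rank $2r+2$.
Lemma~\ref{lem:desusp} with $b=d-i\ge2r+2$ gives $\ell(\eta)=d-i$, and
by suspension it suffices to treat~$\eta$. We may therefore assume
$a\le2r+2$. As $a\le d\le a+r$, only finitely many pairs $(a,d)$ remain,
and we fix one of them.

Let $B$ be the triangulated Grassmannian of $a$-planes in $\R^{a+r+1}$
and $\zeta$ its tautological bundle. We have $\pi_1(B)\cong\Z_2$. Let
$p\colon Y\to B$ be the bundle whose fibre over a plane $V$ is the space
of odd maps $\Sp(V)\to\Sp^{d-1}$, and call the typical fibre~$M$. Odd
maps $\Sp(\xi)\to\Sp^{d-1}$ correspond to lifts to $Y$ of a classifying
map of~$\xi$.

\smallskip\noindent\emph{Claim.} There are a finite complex $Z$,
possibly disconnected, and a map $g\colon Z\to Y$ such that every map
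$K\to B$ which lifts to~$Y$, with $K$ a connected complex of dimension
at most~$r$, is homotopic to $pgc$ for some $c\colon K\to Z$.
\smallskip

The claim implies the theorem. Indeed, $g$ defines an odd map
$f\colon\Sp((pg)^*\zeta)\to\Sp^{d-1}$. Embed $Z$ in a Euclidean space
and approximate $f$ within $1/2$ by a polynomial map $f'$ on
$Z\times\R^{a+r+1}$. Normalising $f'(z,x)-f'(z,-x)$ yields an odd map
which is $L$-Lipschitz on all fibres, for some $L$ depending only on
$a$, $d$ and~$r$. It pulls back to $c^*(pg)^*\zeta$, which is
isometrically isomorphic to~$\xi$.

To prove the claim we regard $M$ as the space of sections of an
$\Sp^{d-1}$-bundle over $\RP^{a-1}$. By obstruction theory (compare
\cite{federer}), for $i\ge1$ and any base point the group $\pi_i(M)$ has
a finite filtration with one factor for each $0\le q\le a-1$, this
factor being a subquotient of
\begin{equation}\label{eq:federer}
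H^q\bigl(\RP^{a-1};\pi_{q+i}(\Sp^{d-1})\bigr).
\end{equation}
The coefficients are twisted by the antipodal map. In particular
$\pi_i(M)$ is finitely generated. There are two cases.

\underline{$d>a$.} The space $M$ is path-connected, since $a-1<d-1$. For
$i=1$ the group \eqref{eq:federer} vanishes unless $d=a+1$ and $q=a-1$.
In that case it is $\Z_2$, because the twist $(-1)^{a+1}$ differs from
the orientation character of $\RP^{a-1}$. Hence $Y$ is path-connected,
with finite fundamental group and finitely generated homotopy groups.
Such a space has a CW approximation with finite skeleta: the usual
construction needs only finitely many cells in each step, since by
Serre's theorem a finite complex with finite fundamental group has
finitely generated homotopy groups. We let $Z$ be the $r$-skeleton.

\underline{$d=a=2r+2$.} Now $Y$ has infinitely many path components
$Y_\alpha$. The sphere $\Sp^{d-1}$ has odd dimension, so the
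coefficients in \eqref{eq:federer} are untwisted, and they are finite
unless $q+i=a-1$. If $q+i=a-1$ and $1\le i\le r$, then $0<q<a-1$ and
$H^q(\RP^{a-1};\Z)$ is finite. Thus there is a number $D$ which bounds
the order of $\pi_i(M)$ for $1\le i\le r$ and \emph{all} base points.

Order the vertices of $B$ to make it a finite simplicial set. Pull the
singular complex of $Y_\alpha$ back to~$B$, and choose a minimal Kan
fibration $X_\alpha\to B$ as a fibrewise deformation retract
\cite[I.10]{gj}. Then $|X_\alpha|\to Y_\alpha$ is a weak equivalence
over~$B$. Minimality means that two simplices which are fibrewise
homotopic relative to their boundary are equal. The fibre of $Y_\alpha$
has at most two path components, since $\pi_1(B)$ permutes them
transitively. So $X_\alpha$ has at most two vertices over each vertex
of~$B$. For $1\le i\le r$ it has at most $D$ simplices of dimension~$i$
with given boundary and given image in~$B$.

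By induction on $i$, the number of $i$-simplices of $X_\alpha$ is
bounded independently of~$\alpha$ for $i\le r$. The $r$-skeleta of the
$X_\alpha$ therefore fall into finitely many isomorphism classes of
simplicial sets over~$B$. Let $Z$ be the disjoint union of the
realisations of one skeleton from each class, with its map $g$ to~$Y$.
A lift $K\to Y$ lies in some $Y_\alpha$ and factors up to homotopy
through the $r$-skeleton of $|X_\alpha|$. Composing with an isomorphism
over $B$ onto the chosen representative gives~$c$.
\end{proof}

\section{Families of colourings of stable Kneser graphs}\label{sec:sg}

\begin{defn}\label{def:sg}
Let $m=2n+k$. A subset of $\Z_m$ is \emph{stable} if it contains no pair
$\{j,j+1\}$. The graph $SG_{n,k}$ has the stable $n$-subsets of $\Z_m$
as vertices and the disjoint pairs as edges. We write $\Gamma$ for the
dihedral group of the maps $j\mapsto\pm j+t$ of~$\Z_m$.
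\end{defn}

Let $E_r\Gamma$ be the join of $r+1$ copies of $\Gamma$, a free
$(r-1)$-connected $\Gamma$-complex of dimension~$r$. Each subgroup of
order two gives a subcomplex $\Sp^r\subset E_r\Gamma$ on which it acts
antipodally.

\begin{defn}
Let $W\subset\R^{\Z_m}$ be the space of real functions which are complex
linear combinations of the characters $j\mapsto e^{2\pi iuj/m}$ with
$n\le u\le n+k$. It has dimension $k+1$, and $\Gamma$ acts on it by
permuting coordinates. We denote the bundle $E_r\Gamma\times_\Gamma W$
over $E_r\Gamma/\Gamma$ by~$\xi_r$.
\end{defn}
Up to isomorphism, $W$ is the representation introduced in~\cite{sg}. An
odd map on $\Sp(\xi_r)$ is the same as a map $f$ on
$E_r\Gamma\times\Sp(W)$ with $f(\gamma e,\gamma x)=f(e,x)=-f(e,-x)$.
Theorems A and~B will follow from the next result and a computation of
the level.

\begin{thm}\label{thm:level}
For all $n\ge2$, $k\ge1$ and $r\ge0$ we have
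$\chi_r(SG_{n,k})\ge\ell(\xi_r)+1$, with equality if \eqref{eq:large}
holds.
\end{thm}

We begin with the computation.

\begin{prop}\label{prop:level}
Let $r\ge0$.
\begin{enumerate}
\item[(i)] We have $\ell(\xi_r)\ge r+1$.
\item[(ii)] If $k$ is even and $r\ge1$, then $\ell(\xi_r)>k+1$.
\item[(iii)] If $k=2h-1$, then $\ell(\xi_r)=h+\nu(h,r+1)\ge h+r+1$.
Moreover, $\ell(\xi_r)=k+1$ if and only if $2^{\phi(r)}$ divides~$h$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\rho$ be the reflection $j\mapsto-j$.

(i) A multiple $w$ of $j\mapsto\sin(2\pi nj/m)$ is a unit vector of $W$
with $\rho w=-w$. For an odd map $f$, the map $e\mapsto f(e,w)$ is odd
on the sphere $\Sp^r\subset E_r\Gamma$ belonging to~$\rho$, and the
Borsuk--Ulam theorem applies.

(ii) The eigenvalues of the rotation $j\mapsto j+1$ on $W$ come in
non-real conjugate pairs, apart from a single eigenvalue~$-1$. Since
$E_r\Gamma$ is connected, $\xi_r$ is not orientable. An odd map to
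$\Sp^k$ would have odd degree on every fibre and would thus
orient~$\xi_r$.

(iii) The Fourier coefficients with $n\le u<n+h$ identify $W$ with
$\C^h$. Rotations multiply the coordinates by $m$-th roots of unity, and
$\rho$ conjugates them. Let $W_0$ be $\C^h$ with $\Gamma$ acting through
$\Gamma\to\Gamma/\Z_m\cong\langle\rho\rangle$ by conjugation. As $m$ is
odd,
\[(z_1,\dots,z_h)\mapsto(z_1^m,\dots,z_h^m)\]
gives, after normalisation, an odd $\Gamma$-map $\Sp(W)\to\Sp(W_0)$.
The bundle $\Sp^r\times_{\langle\rho\rangle}W_0$ is
$h\lambda\oplus\R^h$, where $\lambda$ is the tautological line bundle
over~$\RP^r$. The inclusion $\Sp^r\to E_r\Gamma$ in one direction, and
the projection $E_r\Gamma\to\Sp^r$ together with the above map in the
other, show that
\[\ell(\xi_r)=\ell(h\lambda\oplus\R^h).\]
Write this number as $h+b$. By definition $\ell(h\lambda)=\nu(h,r+1)$,
so $h\le b\le\nu(h,r+1)$.

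The mod~$2$ cohomology of the projective bundle of $h\lambda\oplus\R^h$
is $A[t]/(t^h(t+x)^h)$, where $A=\mathbb F_2[x]/(x^{r+1})$ and $t$
classifies the double cover by the sphere bundle. An odd map to
$\Sp^{h+b-1}$ forces $t^{h+b}=0$. Hence $(t+x)^h$ divides $t^b$ in
$A[t]$. Substituting $t=x$ gives $x^b=0$, so $b\ge r+1$.

If $b>h$, then $2b\ge h+r+2$, and Lemma~\ref{lem:desusp} yields
$\nu(h,r+1)\le b$.

If $b=h$, then our odd map has degree $\pm q$ on the fibres, with $q$
odd. By Adams' mod~$q$ version of Dold's theorem
\cite[I, Thm.~1.1]{adams-j}, the sum of $q^e$ copies of
$h\lambda\oplus\R^h$ is fibre homotopy trivial for some~$e$. The order
of $\lambda$ up to stable fibre homotopy equivalence is $2^{\phi(r)}$
\cite[II, Ex.~6.3]{adams-j}. Therefore $2^{\phi(r)}$ divides~$h$.

Finally, whenever $2^{\phi(r)}$ divides $h$, the Hurwitz--Radon theorem
provides a nonsingular bilinear map $\R^h\times\R^{r+1}\to\R^h$, and so
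$h=b=\nu(h,r+1)$.
\end{proof}

\begin{rem}\label{rem:nonlinear}
The power map used here, familiar from \cite{adams-j}, has degree $m^h$.
This is why we need Theorem~\ref{thm:lip}. Linear maps are no
substitute. For odd~$k$, the restriction of $4p_1(W)$ to the rotations
is $\sum_{i=1}^h(2i-1)^2=\binom{k+2}3$ times a generator of
$H^4(\Z_m;\Z)\cong\Z_m$. So $\xi_r$ is not trivial if $r\ge4$ and
$m>\binom{k+2}3$.
\end{rem}

We now turn to colourings. A point of $\Hom(T,K_s)$ is a family
$(p_S)_{S\in V(T)}$ of probability vectors in $\R^s$ in which adjacent
vertices have vectors with disjoint supports. Automorphisms act by
$(\gamma p)_{\gamma S}=p_S$. We use the following criterion of Schultz.

\begin{thm}[{\cite[Thm.~10.1]{sg}}]\label{thm:crit}
Let $T$ be a finite connected graph with $\End(T)=\Aut(T)$. Then
$\chi_r(T)\le s$ if and only if there is an $\Aut(T)$-map
$E_r\Aut(T)\to\Hom(T,K_s)$.
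\end{thm}
The graph $G$ behind this criterion is a twisted product of $T$ with the
looped $1$-skeleton of a fine subdivision of $E_r\Aut(T)$, see
\cite{doc,ds}. By the results of Schrijver and Braun, the criterion
applies to $SG_{n,k}$ with the group~$\Gamma$.

The first part of the next lemma goes back to B\'ar\'any and Schrijver
\cite{barany,schrijver}. The second is a quantitative form of Schultz's
homomorphism from $SG_{n,k}$ to a Borsuk graph~\cite{sg}. We set
\[\eps=\frac{2k(k+1)}m<\frac{(k+1)^2}n.\]

\begin{lem}\label{lem:W}
\leavevmode
\begin{enumerate}
\item[(i)] Every non-zero $x\in W$ is positive on some stable $n$-set.
\item[(ii)] There is a $\Gamma$-map $V(SG_{n,k})\to\Sp(W)$,
$S\mapsto u_S$, such that $\|u_S+u_{S'}\|\le\eps$ for all adjacent $S$
and~$S'$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let the non-zero entries of $x$, read cyclically, change sign $2q$
times, and choose non-integers $t_1,\dots,t_{2q}$ marking these changes.
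One of the functions $\pm\prod_i\sin(\pi(j-t_i)/m)$ has the sign of $x$
on the support of~$x$. It is a trigonometric polynomial of degree $q$ in
$2\pi j/m$, and $W$ is orthogonal to those of degree less than~$n$.
Hence $q\ge n$, and there are $n$ positive entries which are cyclically
separated by negative ones.

(ii) Let $\Pi$ be the orthogonal projection onto $W$, and let
$\beta=\sqrt{(k+1)/m}$. The diagonal entries of $\Pi$ are equal and sum
to $k+1$. So $\Pi$ sends each standard basis vector to a vector of
norm~$\beta$, and $\|x\|_\infty\le\beta\|x\|$ for $x\in W$. Put
$v_S=\Pi1_S$.

Exactly $k$ of the cyclic pairs $\{j,j+1\}$ miss~$S$, say those with
$j=j_1,\dots,j_k$ in $\{0,\dots,m-1\}$. Expanding the product shows that
\[x_j=\pm(-1)^j\prod_{i=1}^k\sin\frac{\pi(j-j_i-\frac12)}m,
\qquad0\le j<m,\]
defines an element $x$ of~$W$. Its sign alternates except at these
pairs, so for one choice of $\pm$ it is positive on $S$ and negative
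elsewhere. Since $W$ is orthogonal to the constants,
\[\langle v_S,x\rangle=\sum_{j\in S}x_j=\frac{\|x\|_1}2
\ge\frac{\|x\|^2}{2\|x\|_\infty}\ge\frac{\|x\|}{2\beta}.\]
Thus $\|v_S\|\ge1/(2\beta)$, and we set $u_S=v_S/\|v_S\|$. If $S$ and
$S'$ are disjoint, the complement $J$ of their union has $k$ elements,
and $\|v_S+v_{S'}\|=\|\Pi1_J\|\le k\beta$. Now \eqref{eq:polar} gives
$\|u_S+u_{S'}\|\le2k\beta^2=\eps$.
\end{proof}

Let $R_s\subset\R^s$ be the hyperplane of vectors with coordinate sum
zero. Besides the Euclidean norm it carries the norm
$|y|=\max y-\min y$, and
\begin{equation}\label{eq:norms}
\tfrac2{\sqrt s}\|y\|\le|y|\le\sqrt2\,\|y\|.
\end{equation}

\begin{lem}\label{lem:colour}
Let $f\colon\Sp(\xi_r)\to R_s$ be an odd map such that
\[|f(e,u)-f(e,u')|<|f(e,u)|\qquad\text{whenever }\|u-u'\|\le\eps.\]
Then $\chi_r(SG_{n,k})\le s$.
\end{lem}
\begin{proof}
Write $y_S=f(e,u_S)$. By Lemma~\ref{lem:W}(ii) and compactness there is
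a $\delta>0$ such that $|y_S+y_{S'}|\le|y_S|-2\delta$ for all $e$ and
all adjacent $S,S'$. Let $p_S(e)$ be the probability vector proportional
to
\[c\mapsto\max\{0,\ y_S(c)-\max y_S+\delta\}.\]
It is continuous in $e$, and $p_{\gamma S}(\gamma e)=p_S(e)$. Suppose
that a colour $c$ lies in the supports of $p_S(e)$ and $p_{S'}(e)$, and
let $y_S$ take its minimum at~$c'$. Then
\[|y_S+y_{S'}|\ge\bigl(y_S(c)-y_S(c')\bigr)
+\bigl(y_{S'}(c)-y_{S'}(c')\bigr)>(|y_S|-\delta)-\delta,\]
so $S$ and $S'$ are not adjacent. Thus $p$ is a $\Gamma$-map
$E_r\Gamma\to\Hom(SG_{n,k},K_s)$, and Theorem~\ref{thm:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
For the inequality we follow \cite{sg}. Let $\chi_r(SG_{n,k})\le s$, and
let $p\colon E_r\Gamma\to\Hom(SG_{n,k},K_s)$ be a $\Gamma$-map. For
$x\in\Sp(W)$ put
\[\alpha_S(x)=\prod_{j\in S}\max\{x_j,0\},\qquad
g(e,x)=\frac{\sum_S\alpha_S(x)p_S(e)}{\sum_S\alpha_S(x)}.\]
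The denominator is positive by Lemma~\ref{lem:W}(i). If $\alpha_S(x)$
and $\alpha_{S'}(-x)$ are positive, then $S\cap S'=\emptyset$. So the
probability vectors $g(e,x)$ and $g(e,-x)$ have disjoint supports. Their
difference is an odd map $\Sp(\xi_r)\to R_s\setminus\{0\}$, and hence
$\ell(\xi_r)\le s-1$.

For the converse let $d=\ell(\xi_r)$ and $s=d+1$, and identify
$\Sp^{d-1}$ with the Euclidean unit sphere of~$R_s$. We set
$C_r=L_r\sqrt{r+1}$ and verify the hypothesis of Lemma~\ref{lem:colour}
in both cases of~\eqref{eq:large}.

\underline{$n\ge C_r(k+1)^{5/2}$.} If $d=k+1$, then $k+1\ge2r+2$. This
is clear for $r=0$ and follows from Proposition~\ref{prop:level}(ii)
and~(iii) otherwise. So Theorem~\ref{thm:lip} applies to $\xi_r$ and
yields an odd map $f$ to $\Sp^{d-1}$ which is $L_r$-Lipschitz on fibres.
We have $s\le k+r+2\le2(r+1)(k+1)$, and therefore
$L_r\eps<\sqrt{2/s}$. For $\|u-u'\|\le\eps$ we obtain from
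\eqref{eq:norms}
\[|f(e,u)-f(e,u')|\le\sqrt2\,L_r\eps<\tfrac2{\sqrt s}\le|f(e,u)|.\]

\underline{$r>2k$ and $n\ge(k+1)^{5/2}$.} By a lemma of Haefliger and
Hirsch \cite{hh}, the inclusion of the linear isometries
$\R^{k+1}\to\R^d$ into the space of odd maps $\Sp^k\to\Sp^{d-1}$ is
$(2(d-k-1)-1)$-connected. By Proposition~\ref{prop:level}(i) this number
is at least $2(r-k)-1\ge r$. Hence there is a continuous family of
linear injections $A_e\colon W\to R_s$, $e\in E_r\Gamma$, with
$A_{\gamma e}\gamma=A_e$.

Let $Q_e$ be the positive definite symmetric operator which maps the
unit ball of $W$ onto the ellipsoid of largest volume in
$\{x:|A_ex|\le1\}$. This ellipsoid is unique, so $Q_e$ depends
continuously on $e$ and $Q_{\gamma e}=\gamma Q_e\gamma^{-1}$. Thus
$f(e,x)=A_eQ_ex$ defines an odd map on $\Sp(\xi_r)$. John's theorem
\cite{john} says that
\[\frac{\|x\|}{\sqrt{k+1}}\le|A_eQ_ex|\le\|x\|\qquad\text{for all }x\in W.\]
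Since $\eps<1/\sqrt{k+1}$, the map $f$ is as required.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Theorem~B is the combination of Theorem~\ref{thm:level} and
Proposition~\ref{prop:level}(iii). A graph as in Theorem~A exists if and
only if $\chi_r(SG_{n,k})=k+2$. By Theorem~\ref{thm:level} this implies
$\ell(\xi_r)=k+1$, and under \eqref{eq:large} the converse holds. For
$r\ge1$, Proposition~\ref{prop:level} shows that $\ell(\xi_r)=k+1$ if
and only if $2^{\phi(r)+1}$ divides $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\chi_r(SG_{n,k})\le s$. By Theorem~\ref{thm:level} and
Proposition~\ref{prop:level}(i) we have $s\ge r+2$, which suffices if
$k<2n$. So let $k\ge2n$ and $q=\lfloor m/2\rfloor\ge2n$. The reflection
$\sigma\colon j\mapsto-1-j$ exchanges the disjoint sets
$U=\{0,\dots,q-1\}$ and $\sigma U$. The vertices contained in either of
them span a graph which contains the stable Kneser graph $SG_{n,q-2n}$
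(an edge if $q=2n$) and hence needs at least $c=q-2n+2$ colours. Define
\[F\colon\Hom(SG_{n,k},K_s)\to\R^s,\qquad
F(p)=\sum_{S\subset U}p_S-\sum_{S\subset\sigma U}p_S.\]
Then $F(\sigma p)=-F(p)$. The two sums have disjoint supports, each with
at least $c$ elements. So $F$ is still nowhere zero after $2c-1$ fixed
coordinates have been deleted. We compose it with the $\Gamma$-map of
Theorem~\ref{thm:crit}, restricted to the sphere belonging to~$\sigma$,
and obtain an odd map $\Sp^r\to\R^{s-2c+1}\setminus\{0\}$. By the
Borsuk--Ulam theorem,
\[s\ge r+2c\ge r+(m-1)-4n+4=r+k+3-2n.\qedhere\]
\end{proof}

\end{document}
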